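# Online Convex Optimization with Separate Projections: Optimal Regret for Convex and Strongly Convex Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online gradient descent needs a projection onto the decision set in every round. Many decision sets are intersections of simple sets, and only the projections onto the individual sets are affordable. The best known dimension-free regret with feasible decisions is then $\mathcal O(\kappa\sqrt T)$, where $\kappa$ is the ratio of the outer and inner radii of the intersection. We show that the optimal regret with one projection onto each set per round is $\Theta(\sqrt{\kappa T})$ for $T\ge\kappa$, whatever the number of sets. More generally, we determine the minimax regret up to absolute constants for every per-round or total projection budget, for convex and for strongly convex losses. The algorithms are deterministic, and the lower bounds hold for randomized learners with only two sets. On a polytope with $m$ inequalities, a variant attains regret $\mathcal O(\sqrt{\kappa T}\log^{1/4}m)$ in linear time per round.

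## 1 Introduction

This paper concerns online convex optimization over a decision set of the form

$$\mathcal K=\mathcal C_1\cap\dots\cap\mathcal C_m,\qquad \mathbb B(r)\subseteq\mathcal K\subseteq\mathbb B(R),\tag{1}$$

where $\mathcal C_1,\dots,\mathcal C_m\subseteq\mathbb R^d$ are closed and convex, and $\mathbb B(r)$ is the Euclidean ball of radius $r$ about the origin. The radii are known, and $\kappa=R/r$ is the *asphericity*. In round $t=1,\dots,T$, the learner chooses $x_t\in\mathcal K$ and then observes a convex loss $f_t$. Its regret is

$$\mathrm{Reg}_T=\sum_{t=1}^T f_t(x_t)-\min_{u\in\mathcal K}\sum_{t=1}^T f_t(u).$$

Sets of this form arise whenever a decision must meet several requirements at once. Examples are polytopes given by inequalities, portfolios with budget and risk limits, and matrices with both spectral and entrywise constraints.

For $G$-Lipschitz losses, projected online gradient descent has regret $\mathcal O(GR\sqrt T)$ (Zinkevich, 2003). However, projecting onto $\mathcal K$ is an optimization problem in its own right, even when each $\mathcal C_i$ has a closed-form projection. The natural unit of work is instead a **sweep**: given a point $y$, compute $\mathrm{proj}_{\mathcal C_1}(y),\dots,\mathrm{proj}_{\mathcal C_m}(y)$.

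A sweep yields a separating hyperplane, so separation-based algorithms apply. They have regret $\mathcal O(GR\kappa\sqrt T)$ (Garber and Kretzu, 2022; Mhammedi, 2022). The factor $\kappa$ can be arbitrarily large, and Mhammedi (2025) identifies it as the main limitation of these methods. His remedy introduces a polynomial dependence on the dimension. To our knowledge, it was not known whether separate projections allow a smaller dimension-free bound, or whether any factor of $\kappa$ is needed.

**Contributions.** We settle both questions. Consider a learner that makes at most $q\ge1$ sweeps before each decision, or at most $N\ge0$ sweeps in total. Define

$$B_q=\min\{T,\,1+\kappa/q\},\qquad J_N=\min\{T,\,1+N/\kappa\}.$$

For all $m\ge2$ and $\kappa\ge6$, the minimax regret in the worst case over dimensions is as follows, up to absolute constants.

| Losses | $q$ sweeps per round | $N$ sweeps in total |
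|---|---|---|
| convex | $GR\sqrt{B_qT}$ | $GRT/\sqrt{J_N}$ |
| $\mu$-strongly convex | $\frac{G^2}{\mu}B_q\big(1+\ln\frac{T}{B_q}\big)$ | $\frac{G^2}{\mu}\big(\ln T+\frac{T}{J_N}\big)$ |

Sections 3–5 give the upper bounds, which hold for all $\kappa\ge1$, and Section 6 gives the lower bounds. The table has three consequences.

- One sweep per round gives regret $\mathcal O(GR\sqrt{\kappa T})$, a factor $\sqrt\kappa$ below the previous dimension-free bound.
- Matching the regret of projected gradient descent on convex losses takes $\Theta(\kappa T)$ sweeps.
- For strongly convex losses, the timing of the sweeps matters. With one sweep per round, $\kappa$ multiplies the logarithm. If the same $T$ sweeps may be scheduled freely, $\kappa$ is only added to it.

**Notation.** All norms are Euclidean, and $a_+=\max\{a,0\}$. We write $g_t\in\partial f_t(x_t)$ for the subgradient used in round $t$ and assume $\|g_t\|\le G$. The infeasibility of a point is $\delta(y)=\max_i\mathrm{dist}(y,\mathcal C_i)$, which one sweep computes.

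## 2 Background and related work

*Separation oracles.* The $\mathcal O(GR\kappa\sqrt T)$ bound is due to Mhammedi (2022), who rescales points toward the origin, and to Garber and Kretzu (2022), who use infeasible projections. We use both devices. Mhammedi (2025) obtains $\tilde{\mathcal O}(GR(\sqrt{dT}+\kappa d))$ with $\tilde{\mathcal O}(d^2)$ amortized arithmetic per round. Our regret bound is at least as good whenever $\kappa\le d$. Hutchinson and Alizadeh (2025) keep all decisions feasible with one constraint subgradient per round. Their $\mathcal O(\sqrt T)$ bound grows at least linearly in the condition number of the constraint.

*Splitting and long-term constraints.* Online ADMM (Wang and Banerjee, 2012) and methods for long-term constraints (Mahdavi et al., 2012) avoid the joint projection by allowing violations. Farina et al. (2019) construct regret minimizers for intersections, and they obtain exact feasibility by projecting onto the intersection. Yurtsever et al. (2021) combine separate projections with AdaGrad-type step-sizes (Duchi et al., 2011) for a fixed or stochastic objective. We use a step-size of the same type in Section 4.

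*Level methods.* Our inner loop is an accelerated level method (Lan, 2015) with known optimal value, in the form of the accelerated Polyak minorant method of Deng et al. (2024). We apply it to squared distances and include the short analysis.

*Lower bounds.* For linear optimization oracles, the rate $T^{3/4}$ was recently shown to be optimal (Aggarwal, 2026; Sinha, 2026; Weibel et al., 2026). Aggarwal also treats both kinds of budget. His hard instance reveals a new direction in each phase, has a component shared by all phases, and has a common minimizer for all losses. Our convex instance has the same outline. His proof confines decisions to the convex hull of a known ball and the oracle answers. That argument is unavailable here, because the answers to a sweep need not lie in $\mathcal K$.

We use instead randomly rotated chains with alternating links and dead zones, a technique that Woodworth and Srebro (2016) developed for offline proximal oracles. The new ingredient is a conic constraint that ties the slack of all chains to one rewarded coordinate. It keeps the asphericity fixed as the number of chains grows.

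## 3 Infeasible Projections from Sweeps

The algorithm never projects onto $\mathcal K$ accurately. It is enough to halve the distance to $\mathcal K$ without moving away from any feasible point, and this section does so with $\mathcal O(\kappa)$ sweeps. The proofs are in Appendix B.

**Lemma 1 (Rounding).** For every $y\in\mathbb R^d$, the point $w(y)=y/(1+\delta(y)/r)$ lies in $\mathcal K$ and satisfies $\|y-w(y)\|\le\kappa\,\delta(y)$.

To decrease $\delta$, we use one of two families $\mathcal F$ of smooth functions, each with a constant $L$:

$$\begin{aligned}
\text{separate:}\quad&\mathcal F=\big\{\tfrac12\mathrm{dist}^2(\cdot,\mathcal C_i):1\le i\le m\big\},&&L=1;\\
\text{aggregated:}\quad&\mathcal F=\Big\{\tfrac12\big(\textstyle\sum_i\mathrm{dist}^p(\cdot,\mathcal C_i)\big)^{2/p}\Big\},\quad p=2+2\ln m,&&L=3(p-1).
\end{aligned}$$

In both cases the functions vanish on $\mathcal K$, and $\max_{\varphi\in\mathcal F}\varphi\ge\delta^2/2$.

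**Lemma 2.** Every $\varphi\in\mathcal F$ is convex and differentiable, and
$$\varphi(x+h)\le\varphi(x)+\langle\nabla\varphi(x),h\rangle+\tfrac L2\|h\|^2\qquad\text{for all }x,h.$$
One sweep at $x$ determines $\varphi(x)$ and $\nabla\varphi(x)$ for all $\varphi\in\mathcal F$.

> **Algorithm 1: Repair$(y)$**
>
> Set $Q=\lceil4\kappa\sqrt L\,\rceil+1$ and $z_0=\bar z_0=y$.
>
> For $k=1,\dots,Q-1$, with $\alpha_k=2/(k+1)$:
> 1. Sweep at $\xi_k=(1-\alpha_k)\bar z_{k-1}+\alpha_kz_{k-1}$.
> 2. Let $z_k$ be the projection of $z_{k-1}$ onto $\{z:\varphi(\xi_k)+\langle\nabla\varphi(\xi_k),z-\xi_k\rangle\le0\text{ for all }\varphi\in\mathcal F\}$.
> 3. Set $\bar z_k=(1-\alpha_k)\bar z_{k-1}+\alpha_kz_k$.
>
> Set $y^+=\bar z_{Q-1}$, sweep at $y^+$, and return $(y^+,w(y^+))$.

**Lemma 3.** Repair$(y)$ makes $Q$ sweeps. Its output $(y^+,w^+)$ satisfies $w^+\in\mathcal K$ and

$$\|y^+-u\|\le\|y-u\|\quad\text{for all }u\in\mathcal K,\qquad\qquad\|y^+-w^+\|\le\tfrac12\,\mathrm{dist}(y,\mathcal K).$$

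**Remark 1.** The separate family gives $Q\le6\kappa$ for every $m$. Step 2 is then a projection onto at most $m$ known halfspaces, which is cheap when $m$ is small. The aggregated family gives $Q=\mathcal O(\kappa\sqrt{\log m})$ for $m\ge2$, and step 2 becomes a projection onto a single halfspace.

**Remark 2.** One of the sets may have empty interior, as with affine constraints. Suppose that $0\in\mathcal C_1$, that $\mathbb B(r)\subseteq\mathcal C_i$ for $i\ge2$, and that $\mathcal K\subseteq\mathbb B(R)$ with $R\ge r$. The proof of Lemma 1 shows that $\mathrm{proj}_{\mathcal C_1}(y)/(1+2\delta(y)/r)$ is feasible and lies within $3\kappa\delta(y)$ of $y$. With this rounding, all our upper bounds hold with $3\kappa$ in place of $\kappa$.

## 4 SweepOGD for Convex Losses

Algorithm 2 holds its decision fixed over a block of rounds. Odd and even blocks are served by independent copies of gradient descent, so one copy can run Repair while the other plays. This schedule comes from learning with delayed feedback (Joulani et al., 2013), and Aggarwal (2026) uses it for linear optimization oracles.

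> **Algorithm 2: SweepOGD**
>
> **Input:** consecutive blocks of rounds $\mathcal I_1,\mathcal I_2,\dots$ and a step-size rule. Set $y_1=y_2=w_1=w_2=0$.
>
> For $j=1,2,\dots$:
> 1. Play $x_t=w_j$ for all $t\in\mathcal I_j$, and set $h_j=\sum_{t\in\mathcal I_j}g_t$.
> 2. If block $j+2$ exists, compute $(y_{j+2},w_{j+2})=\mathrm{Repair}(y_j-\eta_jh_j)$ during block $j+1$.

Every decision is feasible by Lemma 3. For convex losses we use the step-size

$$\eta_j=R\Big(\sum_{i\le j,\ i\equiv j\ (\mathrm{mod}\ 2)}\|h_i\|^2\Big)^{-1/2},\tag{2}$$

with $\eta_jh_j=0$ if the sum vanishes.

**Theorem 1.** Run SweepOGD with the step-size (2) and blocks of length at most $B$. Then, for every sequence of convex losses and every $T$,

$$\mathrm{Reg}_T\le12R\sqrt{B\sum_{t=1}^T\|g_t\|^2}.$$

*Proof sketch.* The first inequality of Lemma 3 lets us analyze the infeasible points $y_j$ as if they were projected exactly. The second gives
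$$\|y_{j+2}-w_{j+2}\|\le\tfrac12\big(\|y_j-w_j\|+\eta_j\|h_j\|\big).$$
Rounding errors therefore stay at the scale of recent gradient steps. They cost no more, up to a constant, than the usual term $\sum_j\eta_j\|h_j\|^2$. Appendix C.1 has the full proof. ∎

**Corollary 1.** SweepOGD has the following guarantees.

(i) With $q$ sweeps per round, $\mathrm{Reg}_T=\mathcal O(GR\sqrt{B_qT})$. For $q=1$, $\mathrm{Reg}_T\le30GR\sqrt{\kappa T}$. Neither $G$ nor $T$ needs to be known.

(ii) With $N$ sweeps in total, $\mathrm{Reg}_T=\mathcal O(GRT/\sqrt{J_N})$.

(iii) If $\mathcal K=\{x:Ax\le b\}$ is given by $m$ inequalities, then $\mathrm{Reg}_T=\mathcal O(GR\sqrt{\kappa T}\log^{1/4}m)$ with $\mathcal O(\mathrm{nnz}(A)+d)$ operations per round. Here a real power counts as one operation.

*Proof.* (i) Use the separate family and blocks of length $\lceil Q/q\rceil$. No block contains more than $T$ played rounds.

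(ii) Use the separate family and blocks of length $\lceil T/J\rceil$, where $J=\lfloor N/Q\rfloor+2$. There are at most $J-2\le N/Q$ calls to Repair.

(iii) Let the $\mathcal C_i$ be the halfspaces, and use the aggregated family with blocks of length $Q$. After normalizing the rows, one product with $A$ gives all distances, and one product with $A^\top$ gives the gradient. ∎

## 5 SweepOGD for Strongly Convex Losses

We now assume that $f_t(u)\ge f_t(x_t)+\langle g_t,u-x_t\rangle+\frac\mu2\|u-x_t\|^2$ for all $u\in\mathcal K$. Early updates are more valuable in this setting, so we allow the blocks to grow.

**Theorem 2.** Let blocks $2i-1$ and $2i$ have length $b_i$, where $b_{i+l}\le b_i+b_l$ for all $i,l\ge1$. Run SweepOGD with $\eta_j=2/(\mu\tau_j)$, where $\tau_j$ is the total number of rounds in blocks $j,j-2,\dots$. If the $T$ rounds meet $I$ pairs of blocks, then

$$\mathrm{Reg}_T\le\frac{52G^2}{\mu}\sum_{i=1}^I\frac{b_i}{i}.$$

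The proof is in Appendix C.2.

**Corollary 2.** With the separate family, SweepOGD has the following guarantees.

(i) With $q$ sweeps per round, $\mathrm{Reg}_T=\mathcal O\big(\frac{G^2}\mu B_q(1+\ln(T/B_q))\big)$.

(ii) With $N$ sweeps in total, $\mathrm{Reg}_T=\mathcal O\big(\frac{G^2}\mu(\ln T+T/J_N)\big)$.

*Proof.* (i) Take $b_i=B=\min\{T,\lceil Q/q\rceil\}$. Then $B=\Theta(B_q)$ and $I=\lceil T/(2B)\rceil\le T/B$.

(ii) Let $I_0=\lfloor N/(2Q)\rfloor+1$ and $b_i=\lceil Ti/I_0^2\rceil$. These lengths are subadditive, and $2I_0$ blocks cover all $T$ rounds. Hence there are at most $2I_0-2\le N/Q$ calls to Repair. Since $I\le\min\{I_0,T\}$, we get $\sum_{i\le I}b_i/i\le T/I_0+1+\ln T$. ∎

## 6 Lower Bounds

In this section the learner may randomize and compute without limit. It knows all numerical parameters and sees each loss in full after playing. It accesses the sets only through sweeps, at arbitrary points, and its budget holds on every run. This covers methods that project onto different sets at different points, with each projection counted as a sweep.

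**Theorem 3.** There is an absolute constant $c>0$ with the following property. Let $\kappa\ge6$, $T\ge1$ and $N\ge0$, and let $d$ exceed a fixed polynomial in $\kappa,T,N$. For every learner that makes at most $N$ sweeps, there are two sets satisfying (1) and a fixed sequence of $G$-Lipschitz linear losses such that

$$\mathbb E\Big[\mathrm{Reg}_T+G\kappa\sum_{t=1}^T\delta(x_t)\Big]\ge\frac{c\,GRT}{\sqrt{J_N}}.\tag{3}$$

This holds even if the learner is allowed to play outside $\mathcal K$.

For a feasible learner, the second term on the left vanishes. Taking $N=qT$ gives the bound $\Omega(GR\sqrt{B_qT})$, because $T/J_{qT}\ge B_q/4$. For learners that tolerate violations, (3) is a trade-off between regret and cumulative infeasibility.

*Proof sketch.* Each block of rounds rewards a new direction, which heads a hidden chain of about $\kappa/6$ orthogonal vectors. Consecutive links of a chain belong to different sets, so a sweep uncovers only one more vector. Until the chain is fully known, the learner can move in the new direction only by stretching the links. The slack for doing so is proportional to $1-\langle e,x\rangle$, where $e$ is a direction rewarded in every round. Stretching therefore loses at least as much as it gains.

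A comparator that knows $J$ chains gains order $GR/\sqrt J$ per round with no slack. For $J$ a large enough multiple of $N/\kappa$, the learner fails to uncover at least half of the chains in time. Appendix D has the full proof. ∎

**Theorem 4.** Let $\kappa\ge6$ and $G=3\mu R$, and let $d$ exceed a fixed polynomial in $\kappa$, $T$ and the budget. For every feasible learner, there are two sets satisfying (1) and a fixed sequence of $\mu$-strongly convex losses, with gradients bounded by $G$ on $\mathbb B(R)$, such that

$$\mathbb E\,\mathrm{Reg}_T\ge\frac{cG^2}{\mu}\cdot\begin{cases}B_q\big(1+\ln(T/B_q)\big)&\text{with }q\text{ sweeps per round},\\[2pt]\ln T+T/J_N&\text{with }N\text{ sweeps in total}.\end{cases}$$

Here $c>0$ is an absolute constant.

Both theorems extend to $m>2$ by repeating one set. Together with Corollaries 1 and 2, they prove the table in Section 1.

## 7 Conclusions

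We determined the minimax regret of online convex optimization over an intersection that is accessed by separate projections. Up to constants, $\kappa$ sweeps pay for one update of projected gradient descent, and in high dimension no learner can use them more efficiently.

Three questions remain.

(i) Our lower bounds need a dimension that grows with $T$. We have not studied the rate in a fixed dimension.

(ii) We do not know whether the factor $\log^{1/4}m$ can be removed while the work per round stays linear.

(iii) Our hard sets are not halfspaces, so Theorem 3 does not show that Corollary 1(iii) is optimal for explicitly given polytopes.

## Appendix A: Preliminaries

We use three standard facts.

**(P1)** If $\mathcal H$ is closed and convex, $u\in\mathcal H$ and $z'=\mathrm{proj}_{\mathcal H}(z)$, then $\|z'-u\|^2+\|z'-z\|^2\le\|z-u\|^2$.

**(P2)** If $S_i=(a_1^2+\dots+a_i^2)^{1/2}>0$ for all $i$, then $\sum_{i\le I}a_i^2/S_i\le2S_I$. Indeed, $a_i^2\le2S_i(S_i-S_{i-1})$ with $S_0=0$.

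**(P3)** If $v$ is uniform on the unit sphere of $\mathbb R^D$ and $0<\theta<1$, then $\Pr(|\langle v,y\rangle|>\theta\|y\|)\le2\exp(-D\theta^2/2)$ for every fixed $y$ (Ball, 1997, Lemma 2.2).

## Appendix B: Guarantees for Repair

### B.1 Proof of Lemma 1

Let $\delta=\delta(y)$. The case $\delta=0$ is immediate. Otherwise, with $p_i=\mathrm{proj}_{\mathcal C_i}(y)$,

$$w(y)=\frac r{r+\delta}\,p_i+\frac\delta{r+\delta}\cdot\frac{r(y-p_i)}{\delta}.$$

This is a convex combination of $p_i\in\mathcal C_i$ and a point of $\mathbb B(r)\subseteq\mathcal C_i$. Hence $w(y)\in\mathcal K$. It follows that $\|y-w(y)\|=(\delta/r)\|w(y)\|\le\kappa\delta$. ∎

### B.2 Proof of Lemma 2

Consider $\varphi=\frac12(\sum_{i=1}^m\mathrm{dist}^p(\cdot,\mathcal C_i))^{2/p}$ for any $p\ge2$. It is convex, because the distances are convex and nonnegative and the $\ell_p$-norm is monotone on the nonnegative orthant. Fix $x$ and $h$, and put

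$$r_i=x-\mathrm{proj}_{\mathcal C_i}(x),\qquad S(\tau)=\sum_i\|r_i+\tau h\|^p,\qquad\psi=\tfrac12S^{2/p}.$$

Then $\varphi(x)=\psi(0)$ and $\varphi(x+h)\le\psi(1)$.

If $S(\tau_0)=0$ for some $\tau_0$, then $\psi(\tau)=\frac12m^{2/p}(\tau-\tau_0)^2\|h\|^2$. Otherwise $\psi$ is twice continuously differentiable. Since $2/p\le1$, Hölder's inequality gives

$$\psi''\le\tfrac1pS^{2/p-1}S''\le(p-1)\|h\|^2S^{2/p-1}\sum_i\|r_i+\tau h\|^{p-2}\le(p-1)m^{2/p}\|h\|^2.$$

In both cases,

$$\varphi(x+h)\le\varphi(x)+\langle g,h\rangle+\tfrac12(p-1)m^{2/p}\|h\|^2,\qquad g=S(0)^{2/p-1}\sum_i\|r_i\|^{p-2}r_i,$$

with $g=0$ if $S(0)=0$. A convex function with such an upper bound is differentiable at $x$ with gradient $g$.

The separate family is the case of one set with $p=2$. For the aggregated family, $m^{2/p}\le\exp(1)<3$. ∎

### B.3 Proof of Lemma 3

Each $\varphi\in\mathcal F$ is convex and vanishes on $\mathcal K$, so the polyhedron in step 2 contains $\mathcal K$. By (P1), for all $u\in\mathcal K$,

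$$\|z_k-u\|^2+\|z_k-z_{k-1}\|^2\le\|z_{k-1}-u\|^2.$$

Thus $\|z_k-u\|\le\|y-u\|$ for all $k$. The same bound holds for $y^+$, which is a convex combination of the $z_k$. Summing over $k$ also gives $\sum_k\|z_k-z_{k-1}\|^2\le\mathrm{dist}^2(y,\mathcal K)$.

Fix $\varphi\in\mathcal F$, and let $\ell$ be its linearization at $\xi_k$. We have $\ell(z_k)\le0$, $\ell\le\varphi$ and $\bar z_k-\xi_k=\alpha_k(z_k-z_{k-1})$. By Lemma 2,

$$\varphi(\bar z_k)\le\ell(\bar z_k)+\tfrac L2\|\bar z_k-\xi_k\|^2\le(1-\alpha_k)\varphi(\bar z_{k-1})+\tfrac L2\alpha_k^2\|z_k-z_{k-1}\|^2.$$

Multiplying by $k(k+1)$ gives

$$k(k+1)\varphi(\bar z_k)\le(k-1)k\,\varphi(\bar z_{k-1})+2L\|z_k-z_{k-1}\|^2.$$

Summing yields $(Q-1)Q\,\varphi(y^+)\le2L\,\mathrm{dist}^2(y,\mathcal K)$. Since $\delta^2/2\le\max_{\mathcal F}\varphi$,

$$\delta(y^+)\le\frac{2\sqrt L}{Q-1}\,\mathrm{dist}(y,\mathcal K)\le\frac{\mathrm{dist}(y,\mathcal K)}{2\kappa}.$$

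Lemma 1 completes the proof. ∎

## Appendix C: Regret Guarantees

Fix $u\in\mathcal K$ and one parity of blocks. Renumber these blocks as $i=1,\dots,I$, and let $y_{I+1}$ be the point that the algorithm would compute next. Write

$$a_i=\|h_i\|,\qquad\Delta_i=\|y_i-w_i\|,\qquad D_i=\|y_i-u\|^2.$$

Since $w_i\in\mathcal K$, we have $\mathrm{dist}(y_i-\eta_ih_i,\mathcal K)\le\Delta_i+\eta_ia_i$. Lemma 3 therefore gives

$$\Delta_1=0,\qquad\Delta_{i+1}\le\tfrac12(\Delta_i+\eta_ia_i).\tag{S.1}$$

It also gives $D_{i+1}\le\|y_i-\eta_ih_i-u\|^2$. Expanding the square,

$$\langle h_i,w_i-u\rangle\le\frac{D_i-D_{i+1}}{2\eta_i}+\frac{\eta_ia_i^2}2+a_i\Delta_i.\tag{S.2}$$

### C.1 Proof of Theorem 1

Initial blocks with $h_i=0$ leave the iterates at the origin and add nothing to the linearized regret, so we discard them. Then $\eta_i=R/S_i$, with $S_i$ as in (P2).

Since $\eta_ia_i\le R$, (S.1) gives $\Delta_i\le R$, and hence $D_i\le9R^2$. Summation by parts and (P2) yield

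$$\sum_i\frac{D_i-D_{i+1}}{2\eta_i}\le\frac92RS_I,\qquad\sum_i\frac{\eta_ia_i^2}{2}\le RS_I.$$

To bound the last term of (S.2), let $X=\sum_iS_i\Delta_i^2$. By (S.1) and convexity of the square, for $i\ge2$,

$$S_i\Delta_i^2=(S_i-S_{i-1})\Delta_i^2+S_{i-1}\Delta_i^2\le R^2(S_i-S_{i-1})+\tfrac12S_{i-1}\Delta_{i-1}^2+\frac{R^2a_{i-1}^2}{2S_{i-1}}.$$

Summing gives $X\le R^2S_I+X/2+R^2S_I$, so $X\le4R^2S_I$. By Cauchy–Schwarz and (P2),

$$\sum_ia_i\Delta_i\le\Big(\sum_i\frac{a_i^2}{S_i}\Big)^{1/2}X^{1/2}\le2\sqrt2\,RS_I.$$

This parity therefore contributes at most $(\frac{11}2+2\sqrt2)RS_I$ to $\sum_t\langle g_t,x_t-u\rangle$.

The two values of $S_I$ add up to at most $(2\sum_j\|h_j\|^2)^{1/2}\le(2B\sum_t\|g_t\|^2)^{1/2}$, where $j$ runs over all blocks. The theorem follows from convexity of the losses and $\sqrt2(\frac{11}2+2\sqrt2)<12$. ∎

### C.2 Proof of Theorem 2

If the last block is incomplete, replace its length by the number of rounds played. This preserves subadditivity of $b_1,\dots,b_I$ and does not increase the claimed bound. Let $\tau_i=b_1+\dots+b_i$ and $\beta_i=b_i/\tau_i$.

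Summing $b_i\le b_l+b_{i-l}$ over $1\le l<i$ gives $(i-1)b_i\le2\tau_{i-1}$. Hence $\beta_i\le\min\{1,2/i\}$. Since $a_i\le Gb_i$, (S.1) gives $\Delta_{i+1}\le\Delta_i/2+G\beta_i/\mu$. By induction,

$$\Delta_i\le\frac G\mu\min\Big\{2,\frac{12}i\Big\}.\tag{S.3}$$

For the second bound, note that $\Delta_2\le G/\mu$ and that $6/i+2/i\le12/(i+1)$ for $i\ge2$.

By strong convexity, the regret against $u$ in block $i$ is at most $\langle h_i,w_i-u\rangle-\frac{\mu b_i}2\|w_i-u\|^2$. We use $\|w_i-u\|^2\ge D_i/2-\Delta_i^2$, inequality (S.2), and $1/(2\eta_i)=\mu\tau_i/4$. The regret in block $i$ is then at most

$$\frac\mu4(\tau_{i-1}D_i-\tau_iD_{i+1})+b_i\Big(\frac{G^2\beta_i}\mu+G\Delta_i+\frac\mu2\Delta_i^2\Big).$$

The first term telescopes to a nonpositive number. By (S.3), $\frac\mu2\Delta_i^2\le G\Delta_i$, so the second term is at most $26G^2b_i/(\mu i)$. Adding the two parities proves the theorem. ∎

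## Appendix D: Proofs of the Lower Bounds

By scaling we take $R=2$ and $r=2/\kappa$. We construct a random instance, independent of the learner's seed, and bound the expectation over both. A fixed instance with the same bound then exists by averaging.

### D.1 The two sets

Let $J\ge1$ and $0<\zeta\le\varepsilon\le1$ be parameters, and set

$$\rho=4/\kappa,\qquad n=\lfloor\kappa/6\rfloor,\qquad\sigma=\zeta/(2n^{3/2}).$$

Then $\rho\le1$, $n\ge\kappa/12$ and $\sqrt2\,n\rho\le1$.

Fix a unit vector $e$. Let $v_{j,k}$, for $1\le j\le J$ and $0\le k\le n$, be a uniformly random orthonormal system in $e^\perp$. We call $v_{j,0},\dots,v_{j,n}$ *chain $j$*. Its *links* are the affine functions

$$\begin{aligned}
\ell_{j,0}(x)&=\langle v_{j,0},x\rangle-\varepsilon,\\
\ell_{j,1}(x)&=\langle n^{-1/2}v_{j,0}-v_{j,1},x\rangle-\sigma,\\
\ell_{j,k}(x)&=\langle v_{j,k-1}-v_{j,k},x\rangle-\sigma\qquad(2\le k\le n).
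\end{aligned}$$

Distinct links whose indices $k$ have the same parity involve disjoint sets of vectors. For $a\in\{1,2\}$, define the closed convex set

$$\mathcal C_a=\Big\{x\in\mathbb B(2):\Big(\sum_{j=1}^J\ \sum_{k\equiv a\ (\mathrm{mod}\ 2)}\ell_{j,k}(x)_+^2\Big)^{1/2}\le\rho\,(1-\langle e,x\rangle)\Big\}.\tag{S.4}$$

Finally, define

$$\gamma_j(x)=\langle e+v_{j,0},x\rangle,\qquad\bar v_j=v_{j,0}+n^{-1/2}\sum_{k=1}^nv_{j,k}.$$

The vectors $\bar v_j$ are orthogonal, with $\|\bar v_j\|^2=2$.

**Lemma S.1.** The set $\mathcal K=\mathcal C_1\cap\mathcal C_2$ has the following properties.

(a) $\mathbb B(r)\subseteq\mathcal K\subseteq\mathbb B(2)$.

(b) If $0\le c_j\le\varepsilon$ and $\sum_jc_j^2\le1$, then $u=e+\sum_jc_j\bar v_j$ lies in $\mathcal K$, and $\gamma_j(u)=1+c_j$.

(c) Every $x\in\mathcal K$ satisfies $\gamma_j(x)\le1+\varepsilon$.

(d) If $x\in\mathcal K$ and $\langle v_{j,n},x\rangle\le\sigma$, then $\gamma_j(x)\le1+\zeta$.

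*Proof.* Write $s=\langle e,x\rangle$ and $x_\perp=x-se$.

(a) The normals of the links of one parity are orthogonal and have norm at most $\sqrt2$. The left side of the inequality in (S.4) is therefore at most $\sqrt2\|x_\perp\|$. If $\|x\|\le r=\rho/2$, then
$$\sqrt2\|x_\perp\|+\rho s\le\sqrt{2+\rho^2}\,\|x\|\le\rho.$$

(b) All links are nonpositive at $u$. Also $\langle e,u\rangle=1$ and $\|u\|^2\le3$.

(c) Feasibility gives $s\le1$ and $\langle v_{j,0},x\rangle\le\varepsilon+\rho(1-s)\le\varepsilon+1-s$.

(d) By Cauchy–Schwarz and the two constraints,

$$n^{-1/2}\langle v_{j,0},x\rangle-\langle v_{j,n},x\rangle-n\sigma=\sum_{k=1}^n\ell_{j,k}(x)\le\sqrt{2n}\,\rho(1-s).$$

Hence $\langle v_{j,0},x\rangle\le\sqrt2\,n\rho(1-s)+\sqrt n(n+1)\sigma\le1-s+\zeta$. ∎

### D.2 A sweep uncovers one vector

Divide an initial segment of the rounds into $J$ consecutive blocks, fixed in advance. Assume that the losses in block $j$ depend only on $v_{j,0}$ and on chains $1,\dots,j-1$. Call a round of block $j$ **blind** if it is the first round of the block, or if fewer than $n$ sweeps were made between the first loss of the block and the decision in that round.

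**Lemma S.2.** Let $M=J(n+1)$ and $\theta=\sigma/8$. Suppose that the learner makes at most $N$ sweeps and that

$$d\ge M+2\theta^{-2}\ln\big(2M(N+T)/\zeta\big).$$

Then, with probability at least $1-\zeta$, we have $\gamma_j(w(x_t))\le1+\zeta$ for every $j$ and every blind round $t$ of block $j$.

*Proof.* **Step 1: a simulated run.** We reveal the vectors $v_{j,k}$ in lexicographic order. Immediately after the first decision of block $j$, we reveal all vectors up to and including $v_{j,0}$.

When the learner requests a sweep at $y$, call a link *visible* if it involves a vector that is already revealed. Let $\hat{\mathcal C}_a\supseteq\mathcal C_a$ be defined by (S.4) with only the visible links. If some chain is partly revealed, we now reveal its next vector, denoted by $v^+$. We then answer with the projections of $y$ onto $\hat{\mathcal C}_1$ and $\hat{\mathcal C}_2$.

Visible links involve only $v^+$ and vectors revealed earlier. All losses and answers in this run are therefore functions of the seed and the revealed vectors. If the learner's rule is undefined on a simulated history, we extend it arbitrarily within the budget.

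**Step 2: a likely event.** Whenever the learner announces a query or a decision $y$, let $\Pi$ be the projector onto the orthogonal complement of $e$ and the vectors revealed so far. The number of revealed vectors is a stopping time for the filtration generated by the seed and the ordered vectors. Conditionally on the past, each hidden vector is thus uniform on the unit sphere of the range of $\Pi$, which has dimension at least $d-M$.

Let $E$ be the event that, at every announcement,

$$|\langle v,y\rangle|\le\theta\|\Pi y\|\qquad\text{for every vector }v\text{ hidden at that time}.\tag{S.5}$$

There are at most $N+T$ announcements. By (P3) and a union bound, $\Pr(E)\ge1-\zeta$.

**Step 3: on $E$, the simulated answers are correct.** Fix a query $y$ and a parity $a$, and let $\hat x=\mathrm{proj}_{\hat{\mathcal C}_a}(y)$. Let $W$ be the span of $e$ and the normals of the visible links of parity $a$. Once the component in $W$ is fixed, membership in $\hat{\mathcal C}_a$ only confines the component in $W^\perp$ to a ball centered at the origin. Therefore

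$$\mathrm{proj}_{W^\perp}(\hat x)=\lambda\,\mathrm{proj}_{W^\perp}(y)\qquad\text{for some }\lambda\in[0,1].$$

Let $\Pi'$ be the projector after $v^+$ is revealed, with $\Pi'=\Pi$ if no vector is revealed. Its range lies in $W^\perp$, so $\lambda\|\Pi'y\|\le\|\hat x\|\le2$. By (S.5),
$$\|\Pi'y\|^2\ge(1-\theta^2)\|\Pi y\|^2\ge\tfrac14\|\Pi y\|^2.$$
Hence $\lambda\|\Pi y\|\le4$, however large $y$ is.

Now let $v$ occur in an invisible link of parity $a$. It was hidden when $y$ was announced. It also lies in $W^\perp$, because links of one parity involve disjoint vectors. Thus

$$|\langle v,\hat x\rangle|=\lambda|\langle v,y\rangle|\le4\theta=\sigma/2.$$

Since $\sigma\le\varepsilon$, every invisible link of parity $a$ is nonpositive at $\hat x$. So $\hat x\in\mathcal C_a$. As $\mathcal C_a\subseteq\hat{\mathcal C}_a$, we conclude that $\hat x=\mathrm{proj}_{\mathcal C_a}(y)$. By induction, the simulated and true runs coincide on $E$.

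**Step 4: blind rounds.** In a blind round $t$ of block $j$, the vector $v_{j,n}$ is hidden. The point $w(x_t)$ is a positive multiple of $x_t$, and it lies in $\mathcal K$ by Lemma 1. On $E$, (S.5) gives
$$|\langle v_{j,n},w(x_t)\rangle|\le\theta\|w(x_t)\|\le2\theta\le\sigma.$$
Lemma S.1(d) completes the proof. ∎

In every application below, $J\le T$ and $1/\zeta=\mathcal O(T)$. The required dimension is therefore polynomial in $\kappa$, $T$ and $N$.

### D.3 Proof of Theorem 3

Set

$$J=\min\big\{T,\max\{1,\lceil2N/n\rceil\}\big\}\le24J_N,\tag{S.6}$$

and divide all rounds into $J$ blocks of length at least $\lfloor T/J\rfloor\ge T/(2J)$.

On every run, at least $T/4$ rounds are blind. Indeed, if $J=T$, every round is the first of its block. Otherwise $J\ge2N/n$, so at most $J/2$ blocks contain $n$ or more sweeps between their first loss and their last decision. All rounds of the other blocks are blind.

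Take $\varepsilon=J^{-1/2}$ and $\zeta=\varepsilon/2$. In block $j$, use the loss $f_t=-(G/\sqrt2)\gamma_j$. The comparator $u=e+\varepsilon\sum_j\bar v_j$ is feasible by Lemma S.1(b). By Lemma 1,

$$f_t(x_t)+G\kappa\delta(x_t)-f_t(u)\ge f_t(w(x_t))-f_t(u)=\frac G{\sqrt2}\big(1+\varepsilon-\gamma_j(w(x_t))\big).$$

The last bracket is always nonnegative by Lemma S.1(c). By Lemma S.2, with probability at least $1/2$ it is at least $\varepsilon/2$ in every blind round. The left side of (3) is therefore at least

$$\frac12\cdot\frac T4\cdot\frac{G\varepsilon}{2\sqrt2}=\frac{GRT}{32\sqrt{2J}}.$$

Together with (S.6), this proves the theorem. ∎

### D.4 Proof of Theorem 4

With $R=2$ we have $G=6\mu$ and $G^2/\mu=36\mu$. We use two loss sequences. In both, the gradients on $\mathbb B(2)$ have norm at most $\mu(\sqrt2+4)\le G$.

**Part 1.** Use the blocks of Appendix D.3, with $\varepsilon=1/(32J)$ and $\zeta=\varepsilon/2$. In block $j$, let

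$$f_t(x)=\mu\big(-\gamma_j(x)+\tfrac12\|x-e\|^2\big).$$

For the comparator $u=e+\varepsilon\sum_j\bar v_j$,

$$f_t(x_t)-f_t(u)\ge\mu\big(1+\varepsilon-\gamma_j(x_t)\big)-\mu J\varepsilon^2.$$

The learner is feasible, so $w(x_t)=x_t$. The argument of Appendix D.3 gives

$$\mathbb E\,\mathrm{Reg}_T\ge\mu T\Big(\frac\varepsilon{16}-J\varepsilon^2\Big)=\frac{\mu T}{1024J}.\tag{S.7}$$

**Part 2.** We adapt the moving quadratic losses of Abernethy et al. (2008). Under a per-round budget, take $B=\min\{T,\lceil n/q\rceil\}$ and $N=qT$, so that $(B-1)q<n$. Under a total budget, take $B=1$. Form $J=\lfloor T/B\rfloor$ blocks of length $B$. In either case, all rounds of these blocks are blind.

Let $\varepsilon=1/2$ and $\zeta=1/(12T)$, and define

$$u_j=e+\sum_{i=1}^j\frac{\bar v_i}{2i}\qquad(0\le j\le J).$$

These points are feasible by Lemma S.1(b). In block $j$, let

$$f_t(x)=\mu\big(-\gamma_j(x)+\tfrac12\|x-u_{j-1}\|^2\big).$$

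This loss depends only on $v_{j,0}$ and earlier chains, as Lemma S.2 requires. In any remaining rounds, use $\frac\mu2\|x-u_J\|^2$. Those rounds add nonnegative regret against $u_J$.

With $H_J=\sum_{j\le J}1/j$, the total loss of $u_J$ over the blocks is

$$\mu B\sum_{j=1}^J\Big(-1-\frac1{2j}+\sum_{i=j}^J\frac1{4i^2}\Big)=-\mu B\Big(J+\frac{H_J}4\Big).$$

By Lemmas S.1(c) and S.2, $\mathbb E\,\gamma_j(x_t)\le1+\zeta+\zeta\varepsilon=1+\frac1{8T}$ in each round of block $j$. Hence

$$\mathbb E\,\mathrm{Reg}_T\ge\mu\Big(\frac{BH_J}4-\frac18\Big)\ge\frac{\mu BH_J}8\ge\frac{\mu B}{16}\Big(1+\ln\frac TB\Big).\tag{S.8}$$

The last step uses $H_J\ge\max\{1,\ln(J+1)\}$.

Under a per-round budget, $B=\Theta(B_q)$, so (S.8) is the claim. Under a total budget, take the larger of (S.7) and (S.8), and apply (S.6) to the former. ∎
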